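# Morita theory and Tannaka duality for open localic groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the equivariant sup-lattices of an arbitrary open localic groupoid $G$ are the firm modules over its quantale $\mathcal O(G)$. This extends Resende's biequivalence between groupoids and quantales from étale groupoids to all open groupoids. We then prove that the bare module category determines $G$ up to Morita equivalence. Finally we characterize the tensor categories that arise: they are the presheaf categories of compact closed cartesian quantaloids. The resulting duality extends the Joyal–Tierney representation theorem from Grothendieck toposes to all stacks presented by open localic groupoids.

## 1. Introduction

A localic groupoid is *open* if its domain map is open. Open groupoids include Lie groupoids and locally compact Hausdorff groupoids with a Haar system, and they represent all Grothendieck toposes [JT]. The opens of the arrow locale form a quantale $\mathcal O(G)$, which is unital exactly when $G$ is étale [R1]. The aim of the theory is to treat $\mathcal O(G)$ as a coordinate ring of the orbit stack of $G$.

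### Previous results

* For étale groupoids, Resende [R2] proved a biequivalence between bi-actions and suitable bimodules.
* Quijano and Resende [QR2] extended this to étale-covered groupoids, using modules over the quantale of an auxiliary étale cover. They write that these results "do not seem to work for arbitrary open groupoids", and they leave Hilsum–Skandalis maps and Morita equivalence untreated. For general open groupoids, the quantales were characterized in [PR] and a class of principal bundles was described in [Q].
* For étale groupoids, Morita equivalence was described in [QR1] by bimodules that are sheaves and carry inner products. That theory is there distinguished from the ring-style Morita theory of quantales.
* Grothendieck toposes are characterized by their bicategories of relations [CW, P], and are represented by open groupoids [JT]. Dubuc and Szyld [DS] interpret Joyal–Tierney descent as a Tannakian recognition theorem over sup-lattices, for the relations of a topos equipped with a given fibre functor.

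Toposes do not suffice for general open groupoids: every connected Lie group has the same classifying topos as a point.

### New results

Write $\mathrm{Rep}(G)$ for the symmetric monoidal category of $G$-equivariant sup-lattices (§2). A left module $M$ over a quantale $Q$ is *firm* if the action $Q\otimes_QM\to M$ is an isomorphism. The quantale is firm if it is a firm module over itself. Over a unital quantale, the firm modules are the unital ones.

**Theorem A (functoriality).** *Let $G$ be an open groupoid and $Q=\mathcal O(G)$.*

1. *$Q$ is firm, and $\mathrm{Rep}(G)$ is isomorphic to the category of firm left $Q$-modules.*
2. *The $G$-locales correspond to the firm modules $X$ that are frames and satisfy the anchor condition $(a1\wedge b)x=a1_X\wedge bx$.*
3. *Bi-actions of open groupoids correspond to the bimodules satisfying these conditions on both sides, and composition corresponds to tensor product.*
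4. *The quantales $\mathcal O(G)$ are exactly the open quantal frames of [PR] that are firm.*

*Thus open groupoids with bi-actions are biequivalent to firm open quantal frames with these bimodules.*

**Theorem B (Morita rigidity).** *For open groupoids $G$ and $H$ the following are equivalent.*

1. *There is a biprincipal $G$-$H$-bilocale.*
2. *There is an invertible firm $\mathcal O(G)$-$\mathcal O(H)$-bimodule.*
3. *$\mathrm{Rep}(G)$ and $\mathrm{Rep}(H)$ are equivalent as ordinary categories.*

*Moreover, every invertible firm bimodule is the frame of a biprincipal bilocale.*

No involution, inner product or distributivity is assumed in (2), and no tensor product in (3). This goes beyond [QR1] already for étale groupoids.

A *quantaloid* is a category enriched in sup-lattices. A symmetric monoidal quantaloid is *compact* if every object has a dual. It is *cartesian* if it is a cartesian bicategory in the sense of [CW]; the axioms are recalled in §5. For a small symmetric monoidal quantaloid $\mathcal D$, let $\widehat{\mathcal D}$ be the category of enriched presheaves with Day convolution.

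**Theorem C (duality).**

1. *For every open groupoid $G$ there is a small compact cartesian quantaloid $\mathcal D$ with $\mathrm{Rep}(G)\simeq\widehat{\mathcal D}$ as tensor categories. Also, $\mathrm{Rep}(G)$ is equivalent to the category of modules over a unital quantale.*
2. *For every small compact cartesian quantaloid $\mathcal D$ there is an open groupoid $G$ with $\widehat{\mathcal D}\simeq\mathrm{Rep}(G)$ as tensor categories.*
3. *Pullback is an equivalence from the category of Hilsum–Skandalis maps $G\to H$ to the category of cocontinuous symmetric monoidal functors $\mathrm{Rep}(H)\to\mathrm{Rep}(G)$.*

*Hence open groupoids with Hilsum–Skandalis maps are dually biequivalent to the tensor categories $\widehat{\mathcal D}$.*

Bicategories of relations are the cartesian bicategories satisfying the Frobenius axiom, which makes every object self-dual. Theorem C says that weakening this axiom to the existence of duals leads from toposes to exactly the open localic stacks. No fibre functor is assumed in (2). The construction of one also gives an analogue of Deligne's theorem [D, §7], with no hypothesis on dimensions.

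**Theorem D.** *For every small compact quantaloid $\mathcal D$, the tensor category $\widehat{\mathcal D}$ is equivalent to the category of comodules over a commutative Hopf algebroid in sup-lattices.*

Three ideas are borrowed. The proof of A(1) adapts the identification of comodules over a coseparable coring with firm modules [BKW, BG]. The last step of Theorem B is a localic version of the fact that invertible Lie bibundles are biprincipal [Bl]. The proof of C(2) follows Deligne's strategy of building a splitting algebra, with countably many variables as in the enumerations of Joyal and Tierney.

## 2. Conventions

We work in classical set theory. $\mathbf{Sup}$ is the category of sup-lattices, and *linear* means join-preserving. In $\mathbf{Sup}$, coproducts ("sums") coincide with products, and epimorphisms are surjective. A cocontinuous functor between cocomplete quantaloids preserves joins of morphisms, since these are computed from biproducts. It also preserves tensors with sup-lattices. A top element is written $1$ and a monoidal unit $\mathbb 1$.

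We use the following facts from [JT].

* $\mathcal O(X\times_TY)=\mathcal O(X)\otimes_{\mathcal O(T)}\mathcal O(Y)$.
* A map $f:X\to T$ is open if $f^*$ has an $\mathcal O(T)$-linear left adjoint $f_!$. Open maps and open surjections are stable under pullback, and they satisfy the Beck–Chevalley condition.
* Open surjections are effective epimorphisms, and they are effective descent maps for modules and for locales. A map whose pullback along an open surjection is an open surjection is itself one.

A diagram of open maps commutes if and only if the diagram of direct images does.

The structure maps of $G$ are $d,r,u,m$, and $gh$ is defined when $r(g)=d(h)$. Put $B=\mathcal O(G_0)$ and $Q=\mathcal O(G_1)$. For a second open groupoid $H$, put $C=\mathcal O(H_0)$ and $R=\mathcal O(H_1)$. The frame $B$ acts on $Q$ on the left through $d^*$ and on the right through $r^*$. Write
$$\Delta=m^*:Q\to Q\otimes_BQ,\qquad \mu=m_!,\qquad ab=\mu(a\otimes b).$$

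An object of $\mathrm{Rep}(G)$ is a $B$-module $M$ with a descent datum $\theta:d^*M\cong r^*M$. Equivalently, it is a $B$-module with a coassociative, counital, $B$-linear coaction $\rho:M\to Q\otimes_BM$. Colimits and tensor products are computed in $B$-modules. The forgetful functor has the right adjoint $Q\otimes_B-$.

A *$G$-$H$-bilocale*, or bi-action, is a locale $Z$ with commuting left $G$- and right $H$-actions, each anchor map being invariant under the other action. It is a *Hilsum–Skandalis map* $G\to H$ if $Z\to G_0$ is an open surjection and the canonical map $Z\times_{H_0}H_1\to Z\times_{G_0}Z$ is invertible. It is *biprincipal* if the symmetric conditions also hold.

## 3. Representations are firm modules

Since $m$ is an open surjection, $\mu\Delta=\mathrm{id}$ and $\Delta\mu\ge\mathrm{id}$. The pullback of $m$ along itself is the locale of composable triples, so Beck–Chevalley gives
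$$\Delta\mu=(\mu\otimes\mathrm{id})(\mathrm{id}\otimes\Delta)=(\mathrm{id}\otimes\mu)(\Delta\otimes\mathrm{id}).\tag{1}$$

**Proof of A(1).** For $(M,\rho)\in\mathrm{Rep}(G)$ define
$$\alpha=(u^*\mu\otimes\mathrm{id})(\mathrm{id}\otimes\rho):Q\otimes_BM\to M,\qquad ax=\alpha(a\otimes x).$$
Coassociativity, the counit laws and (1) give
$$\alpha\rho=\mathrm{id},\qquad \rho\alpha=(\mu\otimes\mathrm{id})(\mathrm{id}\otimes\rho)=(\mathrm{id}\otimes\alpha)(\Delta\otimes\mathrm{id}).\tag{2}$$
Thus $\rho$ is injective and $\rho(ax)=a\rho(x)$, so the action is associative. For $(Q,\Delta)$ the action is $\mu$.

Because $Q=QQ$, the map $Q\otimes M\to Q\otimes_QM$ factors through $Q\otimes_BM$. Compose with $\rho$ to obtain $\sigma:M\to Q\otimes_QM$, a right inverse of the action. If $\rho(x)=\bigvee a_i\otimes x_i$, then
$$\sigma(ax)=\bigvee aa_i\otimes x_i=a\otimes\bigvee a_ix_i=a\otimes x.$$
So $M$ is firm, and in particular $Q$ is. The module determines the representation, since
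$$\beta(ax)=(\beta a)x\quad(\beta\in B),\qquad \rho(ax)=\Delta(a)x.\tag{3}$$

Conversely, the left $B$-action and the coaction on $Q$ commute with right multiplication, by (1). So every firm module $M\cong Q\otimes_QM$ becomes a representation through (3). The maps $a\mapsto ax$ are morphisms of representations $Q\to M$, and their images generate $M$. They are module maps for both the original and the derived action, so the two actions agree. The definition of $\alpha$ and formula (3) show that the two notions of morphism agree. ∎

By (3), $\rho(abx)=\Delta(ab)x\ge a\otimes bx$. The elements $a\otimes bx$ generate $Q\otimes_BM$, so $\rho\alpha\ge\mathrm{id}$. Hence
$$\alpha\dashv\rho.\tag{4}$$

**Proof of A(2).** We have $a1=d^*d_!(a)$, and $d_!$ is onto. So the anchor condition on a firm module says that $\beta x=\beta1_X\wedge x$ for all $\beta\in B$ and $x\in X$.

A $G$-locale with action $\mathfrak a$ gives such a module with $\rho=\mathfrak a^*$, and then $\alpha=\mathfrak a_!$ by (4). Conversely, let $X$ be a firm module that is a frame and satisfies the anchor condition. Then $\beta\mapsto\beta1_X$ is a frame homomorphism inducing the $B$-module structure. The linear map $\rho$ preserves meets by (4), so it is the inverse image of an action. Equivariant maps correspond to frame homomorphisms that are module maps, by A(1). ∎

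**Proof of A(3).** A bilocale gives a bimodule by taking direct images. Conversely, let $X$ be a $Q$-$R$-bimodule satisfying the conditions of A(2) on both sides. For $a\in Q$, the map $x\mapsto ax$ is an endomorphism of a firm $R$-module, so it is $C$-linear. Hence $x\mapsto x\gamma$, for $\gamma\in C$, is a $Q$-module map and commutes with the $G$-coaction. At $x=1$ this says that the anchor to $H_0$ is $G$-invariant. The other anchor is symmetric. The two actions commute because their direct images do.

Now let $X$ be a $G$-$H$-bilocale and $Y$ an $H$-$K$-bilocale. The sup-lattice $\mathcal O(X)\otimes_R\mathcal O(Y)$ is the coequalizer of $s_!$ and $t_!$, where
$$s,t:X\times_{H_0}H_1\times_{H_0}Y\rightrightarrows X\times_{H_0}Y$$
are given by the two actions. A coequalizer in $\mathbf{Sup}$ is the equalizer of the right adjoints. So this is the frame $\{\xi:s^*\xi=t^*\xi\}$ of the orbit locale $X\times_HY$.

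The maps $s,t$ are the domain and range maps of an open groupoid, and the quotient map of sup-lattices is the saturation $s_!t^*$. Saturation commutes with meets by invariant opens. Thus $\pi:X\times_{H_0}Y\to X\times_HY$ is an open surjection, and $\pi_!$ is the quotient map.

The tensor product is firm on both sides. It satisfies the anchor conditions because opens pulled back from $G_0$ or $K_0$ are invariant. As $\pi_!$ is a bimodule map, $\pi$ is equivariant. So the tensor product of bimodules is the usual composite of bi-actions. The associativity and unit constraints agree, since on both sides they are induced from those of fibre products by the quotient maps. ∎

Firmness cannot be weakened to $QX=X$. The frame of regular opens of $\mathbb R$ is a quotient module of the group quantale $\mathcal O(\mathbb R)$, because $V+U=V+\mathrm{int}\,\overline U$ for open $U,V$. It is not firm, because $\mathbb R$ has no nonempty proper sublocale invariant under the localic translation action.

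**Proof of A(4).** Put $\upsilon(a)=\bigvee\{x:xx^*\le a\}$. An *open quantal frame* [PR] is an involutive quantale that is a frame and satisfies
$$b(a1\wedge c)=(b\wedge1a^*)c,\qquad (a1\wedge b)c=a1\wedge bc,$$
$$\upsilon(a)1\le\upsilon(a),\qquad a=\bigvee\{x:xx^*x\le a\}.$$
By [PR, §2], these axioms imply $a\le a1\wedge1a$, $a1\le\upsilon(aa^*)$ and $\upsilon(a)\wedge b\le ab$. Put $B=Q1$ and form $Q\otimes_BQ$ with the relations $(a\wedge z^*)\otimes b=a\otimes(z\wedge b)$ for $z\in B$. It is proved there that $Q$ is the quantale of an open groupoid if and only if the multiplication $\mu:Q\otimes_BQ\to Q$ has a linear right adjoint.

By A(1), it remains to construct this adjoint when $Q$ is firm. The inequalities just quoted give
$$c\otimes y=c\otimes(x^*1\wedge y)\le c\otimes x^*xy\qquad\text{if }c\le1x.\tag{5}$$
Define
$$f(a,b)=\bigvee_{xy\le b}ax\otimes y,\qquad g(a,b)=\bigvee_{xy\le a}x\otimes yb.$$
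Suppose $xy\le b$ and $a_0a_0^*a_0\le a$. Then $a_0x=a_0(a_0^*1\wedge x)$ is a join of elements $a_0x_0$ with $x_0\le x$ and $x_0x_0^*\le a_0^*a_0$. For these, (5) gives $a_0x_0\otimes y\le a_0x_0\otimes x_0^*b\le g(a,b)$. Hence $f\le g$, and the involution gives $g\le f$.

Now $f$ is linear in $a$ and $g$ is linear in $b$. Also $f(ac,b)\le f(a,cb)$ and $g(a,cb)\le g(ac,b)$. By firmness there is a linear $\Delta:Q\to Q\otimes_BQ$ with $\Delta(ab)=f(a,b)$. Clearly $\mu\Delta\le\mathrm{id}$. For $a_0$ as above, (5) gives $a_0\otimes b\le a_0\otimes a_0^*a_0b\le g(a,b)$. So $\Delta\mu\ge\mathrm{id}$. ∎

## 4. Morita rigidity

We prove Theorem B. If $Z$ is biprincipal, then $Z\times_HZ^{\mathrm{op}}\cong G_1$ and $Z^{\mathrm{op}}\times_GZ\cong H_1$. So (1) implies (2) by Theorem A, and (2) implies (3).

If $\Phi:\mathrm{Rep}(H)\to\mathrm{Rep}(G)$ is an equivalence, then $\Phi(R)$ is a $Q$-$R$-bimodule and
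$$\Phi(M)\cong\Phi(R\otimes_RM)\cong\Phi(R)\otimes_RM.$$
The same holds for the inverse of $\Phi$. So $\Phi(R)$ is firm and invertible, and (3) implies (2).

It remains to prove the last assertion of the theorem. Let $P$ be an invertible firm $Q$-$R$-bimodule, with inverse $P'$. Choosing an adjoint equivalence gives pairings $pp'\in Q$ and $p'p\in R$ that induce isomorphisms $P\otimes_RP'\cong Q$ and $P'\otimes_QP\cong R$. All triple products are then associative.

Say that a product *has refinement* if every $c\le x_1\cdots x_n$ is a join of products $y_1\cdots y_n$ with $y_i\le x_i$. Products in $Q$ and in $R$ have refinement. Indeed, if $m_n$ is the $n$-fold multiplication, Frobenius reciprocity gives
$$c=(m_n)_!\big(m_n^*c\wedge(x_1\otimes\dots\otimes x_n)\big),$$
and $m_n^*c$ is a join of pure tensors.

**Step 1. The pairings have refinement.** Let $b\le pp'$. The element $pp'$ is a join of elements $a_1(p_0p_0')a_2$, where $a_i\in Q$, $a_1p_0\le p$ and $p_0'a_2\le p'$. By distributivity and refinement in $Q$, the element $b$ is a join of elements $x_1cx_2$ with
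$$x_1p_0\le p,\qquad p_0'x_2\le p',\qquad c\le p_0p_0'.$$
We may assume $x_1=tt'$ and $x_2=ss'$, with $t,s\in P$ and $t',s'\in P'$. In $R$ we have $t'cs\le(t'p_0)(p_0's)$. So $t'cs$ is a join of products $r_1r_2$ with $r_1\le t'p_0$ and $r_2\le p_0's$. Then $x_1cx_2$ is the join of the elements $(tr_1)(r_2s')$, and $tr_1\le p$ and $r_2s'\le p'$. The other pairing is symmetric.

**Step 2. $P$ is a frame and satisfies the anchor conditions.** Fix $y\in P$. For $p\in P$ and $r\in R$ put
$$f(p,r)=\bigvee\{st:\ s\in P,\ t\in R,\ s\le p,\ t\le r,\ st\le y\},$$
$$g(p,r)=\bigvee\{bs:\ b\in Q,\ s\in P,\ s'\in P',\ b\le ps',\ s's\le r,\ bs\le y\}.$$
Writing $t$ as a join of pairings shows that $f\le g$. For the converse, use Step 1 to write $b\le ps'$ as a join of elements $qq'$ with $q\le p$ and $q'\le s'$. Then $bs=\bigvee q(q's)\le f(p,r)$. So $f=g$.

The formulas
$$f(p,r)=\bigvee_{s\le p,\ st\le y}s(t\wedge r),\qquad g(p,r)=\bigvee_{s's\le r,\ bs\le y}(b\wedge ps')s$$
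show that this function is linear in $r$ and in $p$, respectively. It is also balanced. Refinement in $R$ gives $f(p,r_1r_2)\le f(pr_1,r_2)$, and replacing $s'$ by $r_1s'$ gives $g(pr_1,r_2)\le g(p,r_1r_2)$.

Since $P\cong P\otimes_RR$, there is a linear $\varphi:P\to P$ with $\varphi(pr)=f(p,r)$. We have $f(p,r)\le pr\wedge y$, with $f(p,r)=pr$ if $pr\le y$. Every element of $P$ is a join of elements $pr$. Hence $\varphi(x)\le x\wedge y$ and $\varphi(x)\ge\varphi(x\wedge y)=x\wedge y$. So $x\mapsto x\wedge y$ is linear, and $P$ is a frame.

Let $\gamma\in C$. Every $t\le1_R\gamma$ satisfies $t=t\gamma$. Therefore
$$1_P\gamma\wedge y=f(1_P,1_R\gamma)\le y\gamma,$$
and the reverse inequality is clear. This is the right anchor condition. The left one follows by passing to opposite quantales. The same argument applies to $P'$.

**Step 3. Biprincipality.** By Theorem A, $P=\mathcal O(Z)$ and $P'=\mathcal O(Z')$ for bilocales $Z$ and $Z'$. The pairings are the direct images of open surjections
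$$Z\times_{H_0}Z'\to G_1,\qquad Z'\times_{G_0}Z\to H_1$$
compatible with the anchors. All associativity laws hold for direct images, and hence for the maps. So $G_1\sqcup Z\sqcup Z'\sqcup H_1$ is the arrow locale of a localic category with objects $G_0\sqcup H_0$.

Let $z:x\to y$ be a generalized point of $Z$. After pulling back along an open surjection, $1_y$ factors as $z'z_1$. The arrow $zz'$ belongs to $G$ and so is invertible. Thus $z$ has a right inverse. Factoring $1_x$ similarly gives a left inverse. Inverses are unique, so the inverse descends. Hence all arrows in $Z$ are invertible, and
$$G_1\times_{G_0}Z\cong Z\times_{H_0}Z,\qquad Z\times_{H_0}H_1\cong Z\times_{G_0}Z.$$

Finally, pull back the first pairing along $u$. This gives an open surjection $T\to G_0$ that lifts to $Z$. Then $T\times_{G_0}Z\cong T\times_{H_0}H_1\to T$ is an open surjection, so $Z\to G_0$ is one too. The same holds for $Z\to H_0$. ∎

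## 5. Cartesian quantaloids

A symmetric monoidal quantaloid is *cartesian* if every object $D$ has a cocommutative comonoid structure $\delta_D:D\to D\otimes D$, $\tau_D:D\to\mathbb 1$ such that:

* **(C1)** the structure on $\mathbb 1$ is trivial, and that on $D\otimes D'$ is the tensor product structure;
* **(C2)** $\delta f\le(f\otimes f)\delta$ and $\tau f\le\tau$ for every morphism $f$;
* **(C3)** $\delta_D$ and $\tau_D$ have right adjoints.

By (C2) and the counit laws, $\mathrm{Hom}(D,\mathbb 1)$ has top $\tau_D$ and binary meets $\varphi\wedge\psi=(\varphi\otimes\psi)\delta$. Consequently, precomposition with any morphism built from $\delta$, $\tau$ and symmetries preserves finite meets, and
$$\varphi\otimes\psi=(\varphi\otimes\tau)\wedge(\tau\otimes\psi).\tag{6}$$

**Lemma 1.** *The dualizable modules over a frame $B$ form a cartesian quantaloid. Its structure is preserved by isomorphisms and by change of base.*

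*Proof.* Free modules are self-dual, so the dualizable modules are the retracts of free ones. On a free module $F$ with basis $(e_j)$ put $\delta(e_j)=e_j\otimes e_j$ and $\tau(e_j)=1$. The axioms are immediate. The right adjoints are the pointwise meet $\nu:F\otimes_BF\to F$ and the top element $\eta:B\to F$.

Let $\iota:M\to F$ and $\pi:F\to M$ satisfy $\pi\iota=\mathrm{id}$, and put $e=\iota\pi$. Define
$$\delta_M=(\pi\otimes\pi)\delta\iota,\quad\tau_M=\tau\iota,\quad\nu_M=\pi\nu(\iota\otimes\iota),\quad\eta_M=\pi\eta.$$
We use $\delta e\le(e\otimes e)\delta$ and $\tau e\le\tau$ throughout.

The composite $(\tau_M\otimes\mathrm{id})\delta_M=(\tau\otimes\pi)(e\otimes e)\delta\iota$ is both below and above $(\tau\otimes\pi)\delta\iota=\mathrm{id}$. Likewise $(\delta_M\otimes\mathrm{id})\delta_M=\pi^{\otimes3}(\delta e\otimes e)\delta\iota$ is both below and above $\pi^{\otimes3}(\delta\otimes\mathrm{id})\delta\iota$. So $M$ is a cocommutative comonoid. Axiom (C3) follows from
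$$\nu_M\delta_M\ge\pi\nu\delta\iota\ge\mathrm{id},\qquad \delta_M\nu_M\le(\pi\otimes\pi)\delta\nu(\iota\otimes\iota)\le\mathrm{id},$$
$$\eta_M\tau_M\ge\mathrm{id},\qquad\tau_M\eta_M\le\tau\eta\le\mathrm{id}.$$

For $f:M\to N$, applying (C2) to $\iota_Nf\pi_M$ gives (C2) for $f$. Applied to an isomorphism and its inverse, this shows that isomorphisms preserve the structure. In particular the structure does not depend on the chosen retraction. Axiom (C1) and compatibility with base change now follow from the free case. ∎

Let $\mathcal C$ be a cocomplete symmetric monoidal quantaloid whose tensor product is cocontinuous in each variable. Let $\mathcal D$ be a cartesian full monoidal subcategory, and write $\Gamma=\mathrm{Hom}(\mathbb 1,-)$. For a commutative algebra $A$ in $\mathcal C$ with unit $\eta$, write $f\cdot g:D\otimes D'\to A$ for the product of morphisms $f:D\to A$ and $g:D'\to A$. Call $f:D\to A$, with $D\in\mathcal D$, *good* if
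$$f\le\eta\tau_D\qquad\text{and}\qquad f\le(f\cdot f)\delta_D.$$

**Lemma 2.** *Suppose $\Gamma$ is cocontinuous and $A$ is generated as an algebra by good morphisms. Then $\Gamma A$ is a frame whose meet is its multiplication.*

*Proof.* Finite products of good morphisms are good by (C1). Precomposites of good morphisms with morphisms of $\mathcal D$ are good by (C2). By hypothesis there is an epimorphism $\bigoplus D_i\to A$ with good components. Since $\Gamma$ preserves sums and epimorphisms, every $b\in\Gamma A$ is a join of good elements. Hence $b\le\eta$ and $b\le b^2$. In a commutative unital quantale with these properties, multiplication is meet. ∎

**Lemma 3.** *A cocontinuous symmetric monoidal functor $F$ that maps one such subcategory $\mathcal D$ into another preserves good morphisms.*

*Proof.* Put $\tau'=F\tau_D$ and $\delta'=F\delta_D$, and let $\tau,\delta$ be the structure of $FD$. The morphism $\tau'$ has a right adjoint $\eta'$, so $\tau\le\tau\eta'\tau'\le\tau'$. Thus $\tau'=\tau$. With $\pi_1=\mathrm{id}\otimes\tau$ and $\pi_2=\tau\otimes\mathrm{id}$, we obtain
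$$\delta'=(\pi_1\otimes\pi_2)\,\delta_{FD\otimes FD}\,\delta'\le(\pi_1\delta'\otimes\pi_2\delta')\delta=\delta.$$
The claim follows. ∎

## 6. Enough dualizable representations

Even when $Q$ has few idempotents, it has many idempotent infinite matrices.

**Lemma 4.** *Let $Q$ be a quantale in which every element is a join of products. There are a set $I$ and an $I\times I$ matrix $E$ over $Q$ such that $E^2=E$ and every element of $Q$ is an entry of $E$.*

*Proof.* We build a directed graph with edges labelled in $Q$. At stage $0$, take disjoint edges $s_a\to t_a$ labelled $a$, one for each $a\in Q$. At stage $n+1$, consider each edge $i\to j$ of stage $n$, with label $a$, and each pair $(b,c)$ with $bc\le a$. Add a new vertex $k$ and edges $i\to k\to j$ labelled $b$ and $c$.

Let $I$ be the set of all vertices. Let $E_{ij}$ be the join of the products of labels along nonempty paths from $i$ to $j$. Then $E^2\le E$. Each edge label is a join of products along paths of length two, so $E\le E^2$.

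Consider a path from $s_a$ to $t_a$ of length greater than one. A vertex of maximal stage on it is entered and left through the two edges created with it. Replacing these by their parent edge shortens the path and does not decrease the product. By induction, $E_{s_at_a}=a$. ∎

**Proof of C(1).** Identify $\mathrm{Rep}(G)$ with the firm $Q$-modules. For any idempotent matrix $E$, let $P_E=\{v\in Q^I:vE=v\}$. This is a retract of a sum of copies of $Q$, so it is firm. Evaluation on the rows of $E$ gives
$$\mathrm{Hom}(P_E,M)\cong\{x\in M^I:Ex=x\},$$
with inverse sending $x$ to the map $v\mapsto\bigvee v_ix_i$. The right side is a natural retract of $M^I$. So $\mathrm{Hom}(P_E,-)$ is cocontinuous.

The map $d^*$ identifies $\mathbb 1=B$ with $Q1$, which is $P_E$ for the $1\times1$ matrix $(1)$. So $\Gamma$ is cocontinuous. Hence so is $\mathrm{Hom}(D,-)=\Gamma(D^\vee\otimes-)$ for every dualizable $D$.

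Now take $E$ from Lemma 4 and put $P=P_E$. For $x\in M$ and $j\in I$, the column $(E_{ij}x)_i$ defines a morphism $P\to M$. Thus every $ax$ lies in the image of such a morphism, and every firm $M$ is a quotient of a sum $P^{(J)}$. Let $K$ be the kernel congruence. Applying $Q\otimes_Q-$ presents $M$ as the coequalizer of $Q\otimes_QK\rightrightarrows P^{(J)}$. The module $Q\otimes_QK$ is firm, so it too is a quotient of a sum of copies of $P$.

Every object is therefore a coequalizer of morphisms between sums of copies of $P$. A cocomplete enriched category generated under colimits by a set of objects with cocontinuous hom-functors is the presheaf category on those objects [K, Theorem 5.26]. So $\mathrm{Rep}(G)$ is equivalent to the category of right modules over the unital quantale $\mathrm{End}(P)$.

Next we show that $P$ is dualizable. The right adjoint $Q\otimes_B-$ of the forgetful functor preserves surjections, so $P$ is projective as a $B$-module. It therefore has a dual $B$-module. The inverse transpose of $\theta$ makes this a dual in $\mathrm{Rep}(G)$.

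Let $\mathcal D$ be the small full subcategory of finite tensor products of copies of $P$ and $P^\vee$. It is compact. For $D\in\mathcal D$, the four structure maps of Lemma 1 commute with base change and with the isomorphism $\theta$. So they are morphisms of representations, and $\mathcal D$ is cartesian. The cocontinuous extension $\widehat{\mathcal D}\to\mathrm{Rep}(G)$ of the inclusion is symmetric monoidal, by the universal property of Day convolution [IK]. It is an equivalence by [K, Theorem 5.26]. ∎

## 7. The recognition theorem

**Proof of C(2).** Put $\mathcal C=\widehat{\mathcal D}$. The objects of $\mathcal D$ generate $\mathcal C$ under colimits, and $\Gamma$ is cocontinuous. For each $D\in\mathcal D$ choose a dual $D^\vee\in\mathcal D$, with evaluation $\mathrm{ev}_D:D\otimes D^\vee\to\mathbb 1$.

**Step 1. The splitting algebra.** For each $\lambda=(D,n)\in\mathrm{ob}\,\mathcal D\times\mathbb N$ introduce two *letters*: $x_\lambda$ of type $D$, and $y_\lambda$ of type $D^\vee$. Let $V$ be the sum of the types of all letters. Let
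$$S=\bigoplus_{k\ge0}V^{\otimes k}/\Sigma_k$$
be the free commutative algebra on $V$.

A word $w=z_1\cdots z_k$ in the letters defines a morphism $w:D_w\to S$, where $D_w$ is the tensor product of the types of its letters. A morphism out of $S$ amounts to a family of morphisms out of the $D_w$, compatible with permutations of the letters.

Let $A$ be the quotient algebra of $S$ by the relations

* **(R1)** $z\le\eta\tau$ for each letter $z$;
* **(R2)** $z=(z\cdot z)\delta$ for each letter $z$;
* **(R3)** $\bigvee_nx_{D,n}\cdot y_{D,n}=\eta\,\mathrm{ev}_D$ for each $D$.

Here $f\le g$ means the relation $f\vee g=g$. As an object, $A$ is the joint coequalizer of the pairs $f\cdot w,\ g\cdot w$, for all relations $f=g$ and all words $w$. All words are good in $A$.

**Step 2. The unit $\eta:\mathbb 1\to A$ has a left adjoint that is a retraction.** Call a pair of positions $(i,j)$ in $w=z_1\cdots z_k$ *matched* if $z_i=x_\lambda$ and $z_j=y_\lambda$ for the same $\lambda$. For such a pair, let $\mathrm{ev}_{ij}:D_w\to\mathbb 1$ apply evaluation to the factors $i,j$ and $\tau$ to all the others. Put
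$$I_w=\bigwedge_{(i,j)\text{ matched}}\mathrm{ev}_{ij}\ \in\ \mathrm{Hom}(D_w,\mathbb 1).$$
This family is compatible with permutations, so it defines a morphism $\int:S\to\mathbb 1$. We check that it respects the relations, using (6) and the remark preceding it.

* For (R1), we have $I_{zw}\le\tau\otimes I_w$, because the right side is the meet of some of the terms of the left side.
* For (R2), we have $I_{zzw}(\delta\otimes\mathrm{id})=I_{zw}$. After precomposition with $\delta\otimes\mathrm{id}$, the two copies of $z$ contribute the same terms.
* For (R3), we have $I_{x_\lambda y_\lambda w}\le\mathrm{ev}_D\otimes I_w$ for $\lambda=(D,n)$. Equality holds if neither $x_\lambda$ nor $y_\lambda$ occurs in $w$. Since $w$ is finite, this happens for some $n$. So the join over $n$ is $\mathrm{ev}_D\otimes I_w$.

Thus $\int$ descends to $\int:A\to\mathbb 1$. The empty word gives $\int\eta=\mathrm{id}$.

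In $A$, relations (R1) and (R3) give $w\le\eta\tau$, and $w\le\eta\,\mathrm{ev}_{ij}$ for every matched pair. If $w\le\eta\varphi$ and $w\le\eta\psi$, then goodness gives
$$w\le(w\cdot w)\delta\le\eta(\varphi\wedge\psi).$$
Hence $w\le\eta I_w$ for all $w$. The words are jointly epimorphic, so
$$\textstyle\int\eta=\mathrm{id},\qquad\mathrm{id}_A\le\eta\int.\tag{7}$$

**Step 3. Modules over $A$.** The letter $x_{D,n}$ gives an $A$-linear map $D\otimes A\to A$. The transpose $\mathbb 1\to D\otimes A$ of $y_{D,n}$ gives an $A$-linear map $A\to D\otimes A$. Relation (R3) says that the join over $n$ of their composites is the identity of $D\otimes A$. So $D\otimes A$ is a retract of $A^{(\mathbb N)}$.

Let $A'$ be any commutative $A$-algebra. The modules $D\otimes A'$ generate the category $\mathcal C_{A'}$ of $A'$-modules under colimits. By the previous paragraph, $A'$ alone does. Its hom-functor is $\Gamma$, which is cocontinuous. Therefore
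$$\Gamma:\mathcal C_{A'}\longrightarrow\Gamma A'\text{-}\mathrm{Mod}\tag{8}$$
is an equivalence. Its inverse $A'\otimes_{\Gamma A'}-$ is symmetric monoidal and commutes with extension of scalars.

**Step 4. Descent.** The functor $A\otimes-:\mathcal C\to\mathcal C_A$ is comonadic. We recall the standard argument. By (7), the identity of $\mathcal C$ is a retract of the endofunctor $A\otimes-$, so the functor is conservative. Suppose a parallel pair acquires a split equalizer in $\mathcal C_A$. Then in $\mathcal C$ it is a retract of a pair with an absolute equalizer. Since idempotents split, it has an absolute equalizer itself. Beck's theorem now applies.

Thus $\mathcal C$ is equivalent, as a tensor category, to the category of descent data for the cosimplicial algebra $A^{\otimes(n+1)}$, $n\ge0$. By (8), this is the category of descent data for the cosimplicial commutative quantale $\Gamma(A^{\otimes(n+1)})$.

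The pushouts $A^{\otimes3}\cong A^{\otimes2}\otimes_AA^{\otimes2}$, taken along any of the three factors, and their higher analogues express that $A^{\otimes(\bullet+1)}$ is a cogroupoid. By (8), $\Gamma$ preserves these pushouts. So $(\Gamma A,\Gamma(A\otimes A))$ is a commutative Hopf algebroid in $\mathbf{Sup}$, and $\mathcal C$ is its category of comodules.

**Step 5. The groupoid is localic and open.** Each $A^{\otimes n}$ is generated by good morphisms, so $\Gamma(A^{\otimes n})$ is a frame by Lemma 2. The structure maps are algebra maps, hence frame homomorphisms. We obtain a localic groupoid $G$ with $\mathcal O(G_0)=\Gamma A$, $\mathcal O(G_1)=\Gamma(A\otimes A)$ and $\mathcal C\simeq\mathrm{Rep}(G)$. By (7), the map $d^*=\Gamma(\mathrm{id}\otimes\eta)$ has the $\Gamma A$-linear left adjoint $\Gamma(\mathrm{id}\otimes\int)$. So $G$ is open. ∎

**Proof of Theorem D.** Define $A$ using only (R3). If $w$ is a permutation of $x_{\lambda_1}y_{\lambda_1}\cdots x_{\lambda_k}y_{\lambda_k}$ with $k\ge0$ and the $\lambda_i$ distinct, let $I_w$ be the tensor product of the $k$ evaluations. Otherwise put $I_w=0$.

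Then $I_{x_\lambda y_\lambda w}$ equals $\mathrm{ev}\otimes I_w$ if $\lambda$ does not occur in $w$, and equals $0$ if it does. So $\int$ descends to a retraction of $\eta$. Steps 3 and 4 use only (R3) and this retraction. ∎

*Remark.* Let $\mathcal D$ be the quantaloid of relations between the objects of a small generating family, closed under finite products, in a Grothendieck topos $\mathcal E$. Then $\widehat{\mathcal D}$ is the category of sup-lattices in $\mathcal E$ [P]. The topos is recovered from this tensor category as the internal locales that are open and have open diagonal [JT]. In $\mathrm{Rep}(G)$ these are the étale $G$-locales. So C(2) specializes to the Joyal–Tierney representation theorem, which was not used in its proof.

## 8. Morphisms

**Proof of C(3).** For a locale $T$, let $\mathfrak F(T)$ be the category of cocontinuous symmetric monoidal functors $\mathrm{Rep}(H)\to\mathcal O(T)\text{-}\mathrm{Mod}$, with monoidal transformations. Modules descend along open surjections, so $\mathfrak F$ is a stack for open surjections.

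A point $y:T\to H_0$ gives the functor $\omega_y(M)=\mathcal O(T)\otimes_CM$. An arrow $h:y\to y'$ gives a transformation $\omega_y\to\omega_{y'}$ by pulling back $\theta$. We show that the resulting morphism $H(T)\to\mathfrak F(T)$ is fully faithful and locally essentially surjective. Regard $R$ as a commutative algebra in $\mathrm{Rep}(H)$, under meet. It satisfies $\Gamma R=1R=r^*C\cong C$.

*Full faithfulness.* Let $t:\omega_y\to\omega_{y'}$ be monoidal. The frame $\omega_y(R)$ is that of the locale $T\times_{H_0}H_1$ of arrows out of $y$. Let $e:\omega_{y'}(R)\to\mathcal O(T)$ be evaluation at the identity arrow. Then $e\,t_R$ is an $\mathcal O(T)$-algebra map, so it is evaluation $h^*$ at an arrow $h$ out of $y$. By naturality it is right $C$-linear, so $h$ ends at $y'$.

For every $M$, the coaction $\rho:M\to R\otimes_CM$ is a morphism into the cofree representation. Naturality with respect to the maps $a\mapsto a\otimes x$ shows that $t$ acts on $R\otimes_CM$ as $t_R\otimes\mathrm{id}$. The counit law gives
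$$t_M=(e\otimes\mathrm{id})\,\omega_{y'}(\rho)\,t_M=(h^*\otimes\mathrm{id})\,\omega_y(\rho).$$
So $t$ is induced by $h$. Conversely, if $t$ is induced by an arrow $h$, then $e\,t_R=h^*$ by the counit law. Hence $h$ is unique.

*Local essential surjectivity.* Let $F\in\mathfrak F(T)$, and let $A=F(R)$, a commutative $\mathcal O(T)$-algebra.

Every morphism from a dualizable representation to $R$ is good. Indeed, this can be checked on the underlying $C$-modules. It is clear for free modules because $R$ is a frame, and it passes to retracts by (C2). By §6, $R$ is a quotient of a sum of dualizable representations. Lemmas 3 and 2 now show that $A$ is a frame, say $A=\mathcal O(T')$.

The map $a\mapsto a1$ is a morphism $R\to R1\cong\mathbb 1$. It is both left adjoint to the unit of $R$ and a retraction of it. Applying $F$ shows that $T'\to T$ is an open surjection. The algebra map $C\cong\Gamma R\to A$ induced by $F$ defines a point $y:T'\to H_0$.

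The descent datum of $M$ is an isomorphism of representations $R\otimes M\cong R\otimes_CM$. Here the left side has the diagonal action, the right side is cofree, and equivariance is the cocycle condition. This isomorphism is linear over the algebra $R$, and it is natural and monoidal in $M$. Applying $F$ gives a monoidal isomorphism
$$A\otimes_{\mathcal O(T)}F(M)\cong A\otimes_CM=\omega_y(M).$$
So $F$ becomes isomorphic to $\omega_y$ over $T'$.

*Conclusion.* It follows that $\mathfrak F$ is the stack completion of $T\mapsto H(T)$ for open surjections. This completion is the stack of principal $H$-bundles [Bu].

A cocontinuous symmetric monoidal functor $\mathrm{Rep}(H)\to\mathrm{Rep}(G)$ is an object of $\mathfrak F(G_0)$ with a descent datum over $G_1$. A principal $H$-bundle over $G_0$ with such a datum is a Hilsum–Skandalis map $G\to H$. The same descriptions hold for 2-cells. The resulting equivalence is pullback of modules along the morphism of stacks, so it is compatible with composition. ∎
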